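\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Fano threefolds of degree 22 and K3 sections]{On Fano threefolds of degree $22$ and their K3 sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
By the work of Donaldson, Cheltsov--Shramov and Fujita, every nonsingular Fano
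threefold of Picard rank one and degree $22$ with a faithful $\C^*$-action is
K\"ahler-Einstein. We give a short proof that treats the whole family at once,
including the two members settled by Fujita. It needs no $\alpha$-invariants,
no equations of the threefolds and no classification of invariant curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

By a \emph{threefold of type $V_{22}$} we mean a nonsingular complex Fano
threefold $X$ with $\Pic(X)=\Z[-K_X]$ and $(-K_X)^3=22$. The divisor $-K_X$ is
very ample \cite[Proposition 4.1.11]{IP}, and a \emph{line} on $X$ is a curve of
anti-canonical degree one. The threefolds of type $V_{22}$ with a faithful
$\C^*$-action form a family $\{V_u\}_{u\in\C\setminus\{0,1\}}$, in which
$V_{-1/4}$ is the Mukai-Umemura threefold \cite{KPS, KP}. By
\cite[Theorem 1.3]{KP}, each $V_u$ carries a faithful action of
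\[
G:=\C^*\rtimes\langle\iota\rangle,\qquad
\iota^2=1,\quad \iota t\iota=t^{-1}\quad(t\in\C^*).
\]
We will use no other property of this family.

Donaldson \cite{Don} showed that $V_{-1/4}$ is K\"ahler-Einstein. Cheltsov and
Shramov \cite[Theorem 1.5]{CS} computed the equivariant $\alpha$-invariant
$\alpha_G(V_u)$: it is $3/4$ for $u=3/4$, it is $2/3$ for $u=2$, and it is $4/5$
otherwise. Tian's criterion therefore applies to all members except $V_{3/4}$
and $V_2$. That these two are also K\"ahler-Einstein is the main theorem of
Fujita's paper \cite{Fjt} (see also \cite{FANO}). Our aim is a simpler proof of
his theorem. The same proof covers the earlier cases.

\begin{thm}[{\cite{Don, CS, Fjt}}]\label{main_thm}
For every $u\in\C\setminus\{0,1\}$, and in particular for $u=3/4$ and $u=2$,
the threefold $V_u$ admits a K\"ahler-Einstein metric.
\end{thm}

The proof in \cite{Fjt} is built on the explicit geometry in \cite{CS}. For
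$V_{3/4}$ it uses the value of $\alpha_G$ and the borderline case of Tian's
criterion. For $V_2$ it bounds the degree of a destabilizing curve by
subadjunction on quasi-log schemes. It then uses the classification of invariant
curves of small degree in \cite{CS}, together with the log canonical thresholds
along them, and it excludes the last curve by the concavity of restricted volumes.

Like \cite{Fjt}, we start from the equivariant valuative criterion, which asks
for the inequality $A(F)>S(F)$ for all $G$-invariant prime divisors $F$ over
$V_u$ (see \S\ref{criterion_section}). We replace the steps above by one
estimate, which does not involve a group.

\begin{thm}\label{curve_thm}
Let $X$ be any threefold of type $V_{22}$, and let $F$ be a prime divisor over
$X$ whose center is a curve other than a line. Then
\[
S(F)\leq\frac{15}{16}A(F).
\]
\end{thm}

Such a curve meets a very general hyperplane section in at least two points.
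That section is a K3 surface of Picard rank one, and on it the estimate follows
from the genus formula and the Hodge index theorem (\S\ref{volume_section}). It
remains to see that $G$ preserves no point and no line. We deduce this from the
localization formula (\S\ref{torus_section}).

Several ideas are borrowed. Cutting by a hyperplane section, with the resulting
factor $3/4$, is an instance of the method of Abban and Zhuang \cite{AZ1}; we
prove the case we need directly. They applied it to K3 sections of Picard rank
one in \cite{AZ2}, where Seshadri constants at a single point give the
K-stability of prime Fano threefolds of degree at most $16$. The use of several
points of a one-dimensional center appears in \cite{AZ1} and is developed by Hu
\cite{Hu}, with the points lying on an auxiliary curve. Lemma \ref{points_lemma}
is a form of the classical numerical inequality behind Corti's
\cite[Theorem 3.1]{Corti}. The computation in \S\ref{torus_section} is of the
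kind used by Tolman \cite{Tolman} for circle actions on six-manifolds, and the
absence of $G$-fixed points on $V_u$ was shown in \cite[\S 2]{CS} through a
Sarkisov link. Our contribution is the two-point estimate of Proposition
\ref{K3_proposition} and the resulting proof of Theorem \ref{main_thm}.

\section{The valuative criterion}\label{criterion_section}

In this section, we fix notation and state the criterion to be verified.
Standard references are \cite{KM} for discrepancies and \cite{Laz} for volumes.

\begin{definition}
Let $X$ be a nonsingular projective variety. A \emph{prime divisor over $X$} is
a prime divisor $F$ on a nonsingular projective variety $\tilde{X}$ with a
birational morphism $\pi\colon\tilde{X}\to X$. We identify two such divisors if
they define the same valuation $\ord_F$.
\begin{enumerate}
\item
The \emph{center} of $F$ is $\pi(F)$. The \emph{log discrepancy} of $F$ is
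\[
A(F)=A_X(F):=1+\ord_F(K_{\tilde{X}/X}).
\]
\item
For an $\R$-divisor $H$ on $X$, distinct prime divisors
$F_1,\dots,F_r\subset\tilde{X}$ and $x\geq 0$, we write
\[
\vol\Bigl(H-x\sum F_i\Bigr):=\vol_{\tilde{X}}\Bigl(\pi^*H-x\sum F_i\Bigr).
\]
This is continuous in $H$ and $x$. It is independent of $\tilde{X}$, because the
sections being counted are sections on $X$ subject to conditions on the
valuations $\ord_{F_i}$.
\item
If $X$ is a Fano manifold of dimension $n$, we put
\[
S(F):=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-K_X-xF)\,dx.
\]
\end{enumerate}
\end{definition}

\begin{thm}[{\cite[Corollary 4.14]{Zhuang} and \cite{CDS, Tian}}]\label{criterion_thm}
Let $X$ be a Fano manifold with an action of a reductive algebraic group
$\Gamma$. If $A(F)>S(F)$ for all $\Gamma$-invariant prime divisors $F$ over $X$,
then $X$ is K-polystable, and hence admits a K\"ahler-Einstein metric.
\end{thm}

\section{On volumes and K3 sections}\label{volume_section}

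In this section, we prove Theorem \ref{curve_thm}. We begin on surfaces.

Let $Y$ be a nonsingular projective surface, and let $F$ be a prime divisor over
$Y$ whose center is a point. Repeatedly blowing up the center of $F$ gives a
finite sequence
\begin{equation}\label{tower_eq}
Y_n\to\cdots\to Y_1\to Y_0=Y
\end{equation}
whose last exceptional curve is $F$ \cite[Lemma 2.45]{KM}. Let $y_j\in Y_{j-1}$
be the $j$-th center, let $e_j\subset Y_j$ be the exceptional curve over it, and
put
\[
a_j:=\ord_F(\mathfrak{m}_{y_j})=\ord_F(e_j).
\]

\begin{lemma}\label{points_lemma}
With $A:=A_Y(F)$, we have $\sum a_j=A-1$ and $\sum a_j^2\leq A^2/4$.
\end{lemma}

\begin{proof}
The equality holds because $K_{Y_n/Y}$ is the sum of the total transforms of the
$e_j$. For the inequality, it suffices to show
\[
\sum a_j^2\leq a_1(A-a_1).
\]
We use induction on $n$. If $n=1$, then $a_1=1$ and $A=2$. Let $n\geq 2$ and put
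$A':=A_{Y_1}(F)=A-a_1$. Since $y_2\in e_1$, we have $a_1\geq a_2$. Take a smooth
curve germ $B$ through $y_2$ transversal to $e_1$. The pair $(Y_1,e_1+B)$ is log
canonical at $y_2$, so $A'\geq\ord_F(e_1+B)\geq a_1+a_2$. The induction
hypothesis on $Y_1$ now gives
\begin{align*}
\sum a_j^2&\leq a_1^2+a_2(A'-a_2)\\
&=a_1A'-(a_1-a_2)(A'-a_1-a_2)\leq a_1A'.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{K3_proposition}
Let $Y$ be a K3 surface with $\Pic(Y)=\Z[H]$, where $H$ is ample and $H^2=22$.
Let $F_1$ and $F_2$ be prime divisors over $Y$ with the same log discrepancy
$A$, whose centers are two distinct points. Then
\[
\int_0^\infty\vol\bigl(H-x(F_1+F_2)\bigr)\,dx\leq\frac{55}{2}A.
\]
\end{proposition}

\begin{proof}
Let $\sigma\colon Y'\to Y$ be the result of performing the blowups
\eqref{tower_eq} for both $F_1$ and $F_2$. From now on $j$ runs over the blowups
of both sequences. Let $E_j$ be the total transform of $e_j$ on $Y'$, so that
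$E_i\cdot E_j=-\delta_{ij}$, and put $P:=\sum a_jE_j$. Lemma \ref{points_lemma}
gives
\begin{equation}\label{sums_eq}
\sum a_j\leq 2A,\qquad -P^2=\sum a_j^2\leq\frac{A^2}{2}.
\end{equation}
For a $\sigma$-exceptional divisor $E$, the number $-P\cdot E$ is the sum of the
coefficients of $F_1$ and $F_2$ in $E$. Indeed, both numbers equal $a_j$ for
$E=E_j$, and the $E_j$ span the exceptional divisors. Thus
$P\cdot F_1=P\cdot F_2=-1$, and $P$ has degree zero on all other exceptional
curves.

We claim that
\[
N_c:=\sigma^*H-\frac{c}{A}P\quad\text{is nef for all }c\in[0,4].
\]
We have just seen that $N_c$ is nonnegative on exceptional curves. Any other
irreducible curve on $Y'$ is the strict transform $C'=\sigma^*C-\sum m_jE_j$ of
an integral curve $C\in|kH|$, with integers $k\geq 1$ and $m_j\geq 0$. Since
$p_a(C')\geq 0$, the genus formula gives
\[
\sum m_j(m_j-1)\leq C^2+2=22k^2+2\leq 24k^2.
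\]
We have $m_j\leq 1+\sqrt{m_j(m_j-1)}$. By \eqref{sums_eq} and the Cauchy-Schwarz
inequality,
\[
P\cdot C'=\sum a_jm_j\leq 2A+\sqrt{\frac{A^2}{2}\cdot 24k^2}
\leq\bigl(2+\sqrt{12}\bigr)kA<\frac{11}{2}kA.
\]
Hence $N_c\cdot C'\geq 22k-\frac{11}{2}ck\geq 0$, which proves the claim.

Now put $D_x:=\sigma^*H-xA(F_1+F_2)$ for $x\geq 0$. For $c\in[0,4]$ we have
\[
N_c\cdot D_x=22-2cx,\qquad N_c^2\geq 22-\frac{c^2}{2}>0.
\]
Suppose that $D_x$ is big, and let $M$ be the positive part of its Zariski
decomposition. Then $0<N_c\cdot M\leq N_c\cdot D_x$. Taking $c=4$, we see that
$x<11/4$. Moreover, the Hodge index theorem gives
\[
\vol(D_x)=M^2\leq\frac{(N_c\cdot M)^2}{N_c^2}\leq\frac{(22-2cx)^2}{22-c^2/2}.
\]
We choose $c=4x$ for $x\leq 1$ and $c=4$ for $x\geq 1$, and obtain
\begin{align*}
\int_0^\infty\vol(D_x)\,dx
&\leq\int_0^1(22-8x^2)\,dx+\int_1^{11/4}\frac{(22-8x)^2}{14}\,dx\\
&=\frac{58}{3}+\frac{49}{6}=\frac{55}{2}.
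\end{align*}
The integral in the statement is $A$ times the left hand side.
\end{proof}

To pass to threefolds, we use the Noether-Lefschetz theorem in the following
form, due to Moishezon (see \cite[Theorem 1]{RS}): if $X$ is a nonsingular Fano
threefold with $-K_X$ very ample, then the restriction $\Pic(X)\to\Pic(Y)$ is an
isomorphism for a very general $Y\in|-K_X|$.

\begin{proof}[Proof of Theorem \ref{curve_thm}]
Put $H:=-K_X$ and $A:=A_X(F)$. Choose $\pi\colon\tilde{X}\to X$ such that $F$ is
a nonsingular divisor on $\tilde{X}$, put $Z:=\pi(F)$, and write
\[
K_{\tilde{X}/X}=(A-1)F+R,\qquad F\not\subset\Supp R.
\]
Let $Y\in|H|$ be very general. It is a K3 surface whose Picard group is
generated by $H_Y:=H|_Y$, and $H_Y^2=22$. As $Z$ is not a line, $Y\cap Z$
contains two distinct points $p_1$ and $p_2$.

The linear system $\pi^*|H|$ is base point free. By Bertini's theorem,
$\tilde{Y}:=\pi^*Y$ is nonsingular and is the strict transform of $Y$, and the
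curve $F|_{\tilde{Y}}$ is reduced and shares no component with $R|_{\tilde{Y}}$.
By adjunction, $K_{\tilde{Y}/Y}=K_{\tilde{X}/X}|_{\tilde{Y}}$. So every
component of $F|_{\tilde{Y}}$ has log discrepancy $A$ over $Y$. For $i=1,2$, let
$F_i$ be a component of the fiber of $F\to Z$ over $p_i$. These curves are
components of $F|_{\tilde{Y}}$, and Proposition \ref{K3_proposition} applies to
them.

For positive integers $m$ and $l$, consider the exact sequences
\[
0\to\sO_{\tilde{X}}\bigl((i-1)\pi^*H-lF\bigr)
\to\sO_{\tilde{X}}(i\pi^*H-lF)
\to\sO_{\tilde{Y}}(i\pi^*H-lF)\to 0
\]
for $1\leq i\leq m$. Since $h^0(\tilde{X},-lF)=0$ and
$F|_{\tilde{Y}}\geq F_1+F_2$, they give
\[
h^0(\tilde{X},m\pi^*H-lF)\leq
\sum_{i=1}^m h^0\bigl(\tilde{Y},i\pi^*H_Y-l(F_1+F_2)\bigr).
\]
Fix $x>0$, take $l=\lceil mx\rceil$ and divide by $m^3/6$. The right hand side
becomes
\[
3\int_0^1\frac{h^0\bigl(\tilde{Y},
\lceil mt\rceil\pi^*H_Y-\lceil mx\rceil(F_1+F_2)\bigr)}{m^2/2}\,dt.
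\]
The integrand is at most $2h^0(Y,mH_Y)/m^2$, so it is uniformly bounded. For
each $t>0$ it tends to $\vol(tH_Y-x(F_1+F_2))$ as $m\to\infty$, because $h^0$ is
monotone in $l$ and the volume is continuous. Therefore
\[
\vol(H-xF)\leq 3\int_0^1t^2\vol\Bigl(H_Y-\frac{x}{t}(F_1+F_2)\Bigr)\,dt.
\]
Integrating over $x$ and using Proposition \ref{K3_proposition}, we get
\[
22\,S(F)\leq 3\int_0^1t^3\,dt\cdot\frac{55}{2}A=\frac{165}{8}A,
\]
that is, $S(F)\leq\frac{15}{16}A$.
\end{proof}

\section{On invariant points and lines}\label{torus_section}

In this section, $X$ is a threefold of type $V_{22}$ with a faithful action of
$G$, and $T:=\C^*\subset G$. The \emph{weights} at a $T$-fixed point $p$ are the
three weights of $T$ on the tangent space at $p$. The weights at $\iota(p)$ are
their negatives. We need three standard facts on torus actions.

\begin{enumerate}
\item\label{fact1}
The fixed locus $X^T$ is nonsingular. Along a connected component $W$ the
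weights are constant, and exactly $\dim W$ of them are zero. Their greatest
common divisor is $1$, since an automorphism of finite order which fixes a point
and acts trivially on its tangent space is the identity.
\item\label{fact2}
If $n(W)$ is the number of negative weights along $W$, then the Betti numbers
satisfy $b_k(X)=\sum_Wb_{k-2n(W)}(W)$ \cite{Frankel, BB}.
\item\label{fact3}
For every class $\xi\in H_T^*(X,\Q)$ we have
$\int_X\xi=\sum_W\int_W\xi|_W/e_T(N_{W/X})$, where $e_T$ is the equivariant
Euler class \cite{AB}.
\end{enumerate}

\begin{lemma}\label{weight_lemma}
Suppose that a point $p\in X^T$ has both a positive and a negative weight. Then
the sum $w$ of its weights satisfies $|w|\geq 2$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $X^T$ through $p$. By \eqref{fact2} with $k=0$,
there is a component $W_+$ with no negative weight. Put $W_-:=\iota(W_+)$. The
signs of the weights show that $W_+\neq W_-$, and that both differ from $W$ and
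$\iota(W)$.

Since $b_2(X)=1$, the even Betti numbers of $X$ add up to $4$. By \eqref{fact2},
so do those of $X^T$. A component of dimension $d$ contributes at least $d+1$ to
this sum. Hence $W_+$ and $W_-$ are points, and there are two possibilities.
\begin{itemize}
\item
$\iota(W)\neq W$. Then $W$ and $\iota(W)$ are points, with weight sums $w$ and
$-w$.
\item
$\iota(W)=W$. Then the weights at $p$ have the form $(r,0,-r)$ with $r\neq 0$,
so $W$ is a curve and $w=0$.
\end{itemize}
In either case $X^T$ has no further component.

Let $\theta$ be the standard generator of $H_T^2(\mathrm{pt})$, let $h$ be the
equivariant first Chern class of the tangent bundle of $X$, and put
\[
\xi:=h^3-w^2\theta^2h.
\]
We have $\int_Xh=0$ for degree reasons, so $\int_X\xi=(-K_X)^3=22$. The class
$\xi$ restricts to zero on $W$ and on $\iota(W)$. Indeed, in the first case $h$
restricts to $\pm w\theta$. In the second case $\xi=h^3$, and $h$ restricts to
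an ordinary class of degree two on a curve.

Let $a,b,c>0$ be the weights at $W_+$, and put $s:=a+b+c\geq 3$. The points
$W_+$ and $W_-$ contribute equally in \eqref{fact3}, so
\[
22=\frac{2s(s^2-w^2)}{abc}.
\]
If $|w|\leq 1$, then $s^2-w^2\geq\frac{8}{9}s^2$. Since $s^3\geq 27abc$, the
right hand side is then at least $48$, a contradiction.
\end{proof}

\begin{proposition}\label{line_proposition}
The threefold $X$ contains no $G$-fixed point and no $G$-invariant line.
\end{proposition}

\begin{proof}
The weights at a $G$-fixed point are symmetric about zero and not all zero. So
they have the form $(r,0,-r)$ with $r\neq 0$, contrary to Lemma
\ref{weight_lemma}.

Suppose that $L\simeq\pr^1$ is a $G$-invariant line. The involution $\iota$
fixes a point of $L$, while $G$ does not. Hence $T$ acts nontrivially on $L$,
and $\iota$ exchanges the two $T$-fixed points $p,q\in L$. Let $r$ be the weight
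of the tangent line to $L$ at $p$. For any $G$-linearized line bundle $M$ on
$L$, the weights of $T$ on the fibers at $p$ and $q$ satisfy
\[
\wt_pM-\wt_qM=r\deg M,\qquad \wt_qM=-\wt_pM.
\]
Thus $\wt_pM=\frac{r}{2}\deg M$. Taking $M=\sO_X(-K_X)|_L$, we see that $r/2$ is
the sum $w$ of the weights of $X$ at $p$.

The normal bundle of $L$ has degree $-1$, so it is isomorphic to
$\sO(k)\oplus\sO(-k-1)$ for some $k\geq 0$. It has only one subbundle isomorphic
to $\sO(k)$, which is therefore $G$-invariant. So the restriction to $L$ of the
tangent bundle of $X$ has a $G$-invariant filtration whose quotients are line
bundles of degrees $2$, $k$ and $-k-1$. The weights at $p$ are then
\[
2w,\quad kw,\quad -(k+1)w.
\]
By \eqref{fact1}, we have $w=\pm 1$. The first and the last weight have opposite
signs, so this again contradicts Lemma \ref{weight_lemma}.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{proof_section}

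Put $X:=V_u$. Let $F$ be a $G$-invariant prime divisor over $X$, with center
$Z$. Since $Z$ is $G$-invariant, it is neither a point nor a line by Proposition
\ref{line_proposition}. If $Z$ is a curve, then
$S(F)\leq\frac{15}{16}A(F)<A(F)$ by Theorem \ref{curve_thm}. If $Z$ is a
surface, then $F=Z\sim-kK_X$ for some integer $k\geq 1$, and
\[
S(F)=\int_0^{1/k}(1-kx)^3\,dx=\frac{1}{4k}<1=A(F).
\]
The group $G$ is reductive, so Theorem \ref{criterion_thm} shows that $X$ admits
a K\"ahler-Einstein metric. \qed

\end{document}
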